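# A short proof of the Donaldson–Corlette theorem over 2-complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalopoulos, Mese and Wilkin proved that the irreducible $\mathrm{SL}(r,\mathbb C)$ character variety of a finitely presented group is homeomorphic to a moduli space of Higgs bundles over a 2-complex. Their proof rests on the theory of harmonic maps from singular spaces. We give a short proof that uses none of that theory. The only elliptic estimate we quote is the one for the Euclidean Laplacian on a disc or half-disc.

## 1. The theorem

Let $X$ be a finite connected simplicial 2-complex made of unit equilateral triangles. We assume that $X$ is *admissible*: every simplex lies in a triangle, and the link $L_v$ of every vertex $v$ is connected. Put $\Gamma=\pi_1(X)$ and $G=\mathrm{SL}(r,\mathbb C)$. Let $\tilde X$ be the universal cover, and let $X_*$ and $\tilde X_*$ be the complements of the vertices.

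A function or form on $X_*$ is *smooth* if it is smooth on each triangle up to the open edges, and its pull-backs to an edge from the adjacent triangles agree. A 1-form $\omega$ is *balanced* if $\sum_{\sigma\supset e}\omega(n_\sigma)=0$ along every edge $e$. Here $n_\sigma$ is the inward unit normal to $e$ in the triangle $\sigma$.

**Cylinders.** Let $Z_v$ be the punctured open ball of radius $\sqrt3/2$ about a vertex $v$. Write the distance to $v$ as $\frac{\sqrt3}{2}e^{-t}$, and let $y$ be the angle. This identifies $Z_v$ conformally with $(0,\infty)\times L_v$, where the edges of $L_v$ have length $\pi/3$. On $Z_v$ we always use the product metric, and $\partial^m$ denotes derivatives of order $m$ in $(t,y)$.

Every point is within $1/\sqrt3$ of a vertex, and $\log(3/2)>1/3$. So the smaller cylinders $Z'_v=\{t>1/3\}$ cover $X_*$. The weighted Sobolev norm of a 1-form is
$$\|a\|_{1,\delta}^2=\sum_{v}\int_{Z_v'}e^{\delta t}\big(|a|^2+|\partial a|^2\big)\,dt\,dy .$$
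Let $\mu>0$ be the largest constant for which the Poincaré inequality
$$\mu\,\|f-\operatorname{mean}f\|_{L^2(L_v)}\le\|\partial_yf\|_{L^2(L_v)}\tag{1}$$
holds on all the links.

**Higgs pairs.** Fix a reference connection $d+A_0$ on $X\times\mathbb C^r$, where $A_0$ is smooth, $\mathfrak{su}(r)$-valued and zero near the vertices. Section 6 explains why this loses no generality.

A *Higgs pair* is a smooth $\mathfrak{sl}(r,\mathbb C)$-valued 1-form $a=A+\psi$ on $X_*$, with $A^*=-A$ and $\psi^*=\psi$, such that $\|a\|_{1,\delta}<\infty$, the forms $A-A_0$ and $\psi$ are balanced, and
$$F_A+\psi\wedge\psi=0,\qquad d_A\psi=0,\qquad d_A^*\psi=0 .$$
The first two equations say that $d+a$ is flat. The pair is *irreducible* if the holonomy of $d+a$ is irreducible.

The gauge group consists of the locally $H^2$ maps $g:X_*\to\mathrm{SU}(r)$ with $\|dg\|_{1,\delta}<\infty$ and $dg+[A_0,g]$ balanced. Two pairs are equivalent if $a'=g^{-1}ag+g^{-1}dg$ for such a $g$, which is then necessarily smooth. Let $\mathcal M_{\rm Higgs}$ be the set of classes of irreducible pairs, with the quotient of the $\|\cdot\|_{1,\delta}$ topology.

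Let $\mathcal R$ be the space of irreducible representations $\Gamma\to G$. It is locally compact and metrizable. Put $\mathcal M_{\rm char}=\mathcal R/G$.

> **Theorem.** Let $0<\delta<2\mu$. The holonomy of every Higgs pair factors through $\Gamma$, and the holonomy map $\mathcal M_{\rm Higgs}\to\mathcal M_{\rm char}$ is a homeomorphism.

This contains the main theorem of [DMW] (Theorem 4.3 there), for all ranks, all components and the whole range of weights used there. Section 6 compares the conventions.

### Previous work

For closed manifolds, the correspondence is due to Donaldson [Do2] and Corlette [Co]. Harmonic maps from complexes were developed by Chen [Ch], Eells–Fuglede [EF] and Daskalopoulos–Mese [DM1, DM2].

To my knowledge, the proof in [DMW] is the only earlier proof for complexes. It imports:

- the existence theorem, Hölder estimate, gradient bound at vertices and compactness theorem of [DM1];
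- the edge regularity and the lower bound on the order from [DM2];
- the uniqueness theorem of [Me].

It then applies the Agmon–Douglis–Nirenberg estimates for elliptic systems.

### What is new

The new contribution is the proof, which replaces all of these inputs. It treats harmonicity as the matrix equation $\operatorname{div}(h^{-1}dh)=0$ and rests on three observations.

1. A minimizing sequence can be made uniformly bounded by truncating it along one circle about each vertex. No modulus of continuity is needed.
2. The cylinders cover $X_*$, and translation in $t$ preserves the equation. Comparing a solution with its translate gives regularity on faces and edges at once. The identity behind this comparison also gives uniqueness.
3. Decay at the vertices follows from (1) and one integration by parts.

The individual devices are classical. The choice of circles is the Courant–Lebesgue argument, and projection onto convex sets is a standard way to lower energy. Irreducibility gives compactness as in [Do2, Co]. Identity (4) is the flat-bundle form of an identity of Donaldson [Do1] and Simpson [Si]; see also [WZ, Lemma 2.2]. Comparison with translates is Nirenberg's method, used for harmonic maps in [KS]. Our splitting at an edge is equivalent to the reflection in [DMW]. The decay argument follows Morrey and Piccinini–Spagnolo [PS], and the role of the link eigenvalue is known from [DM2].

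### Tools

We use the Sobolev, Rellich, trace and interpolation theorems on plane domains, and the following two textbook facts.

**(A)** Let $P$ be the space of positive Hermitian $r\times r$ matrices of determinant 1, with the metric $|u|_p^2=\operatorname{tr}(p^{-1}up^{-1}u)$. It is a Hadamard manifold, so nearest-point projection onto a closed ball is 1-Lipschitz. The group $G$ acts isometrically by $p\mapsto gpg^*$, and $q\le e^{\operatorname{dist}(p,q)}p$ for all $p,q\in P$. See [BH, II.2 and II.10].

**(B)** Let $u\in H^1$ solve $\Delta u=f$ weakly on a disc, or on a half-disc with zero Dirichlet or Neumann condition on the diameter. If $f\in W^{m,4}$, then $u\in W^{m+2,4}$ on any smaller concentric disc or half-disc, with norm at most $C(\|f\|_{W^{m,4}}+\|u\|_{L^2})$. See [GT, Ch. 9]. The half-disc case follows from the disc case by reflection and tangential differentiation.

## 2. Frames and the harmonic map equation

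A *$\rho$-frame* is a smooth map $\Phi:\tilde X_*\to G$ with $\Phi(\gamma x)=\rho(\gamma)\Phi(x)$. The form $a=\Phi^{-1}d\Phi$ descends to $X_*$, and $d+a$ is flat with holonomy $\rho$.

Conversely, every flat connection whose holonomy factors through $\Gamma$ arises in this way. Local solutions of $d\Phi=\Phi a$ exist at an edge point too: solve on each triangle with the same initial value, and the solutions agree along the edge.

**Lemma 1.** *Every $\rho_0\in\mathcal R$ has a compact neighbourhood $K$ with $\rho$-frames $\Phi_\rho$, $\rho\in K$, that are constant on a fixed neighbourhood of each vertex. They and all their derivatives are bounded on compact subsets of $\tilde X$, uniformly in $\rho$.*

*Proof.* Since $G$ is connected and simply connected, we can build a continuous $\rho_0$-equivariant map $f:\tilde X\to G$ skeleton by skeleton. Take a smooth partition of unity $\{\varphi_i(\gamma^{-1}\,\cdot)\}_{i,\gamma}$ on $\tilde X$, with finitely many $i$, whose members have small supports and are constant near each vertex. Choose $x_i\in\operatorname{supp}\varphi_i$. The matrix function
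$$\sum_{i,\gamma}\varphi_i(\gamma^{-1}x)\,\rho(\gamma)f(x_i)$$
is $\rho$-equivariant. If the supports are small enough and $\rho$ is near $\rho_0$, it is close to $f$ on a compact fundamental domain. Its determinant is $\Gamma$-invariant, hence close to 1 everywhere. Divide by the principal $r$-th root of the determinant. ∎

A function on the complex is locally $H^1$ if it is so on each triangle and its traces on each edge agree. Near an edge point, write its restrictions to the $J$ adjacent half-discs, in common coordinates, as
$$u_j=\bar u+(u_j-\bar u),\qquad \bar u=\tfrac1J\textstyle\sum_j u_j .\tag{2}$$
The second term has zero trace. Approximating the two terms separately shows that Lipschitz functions are dense in $H^1$.

A $P$-valued map $h$ on an open subset of $\tilde X_*$ is *harmonic* if it is locally bounded, locally $H^1$, and
$$\int\operatorname{tr}(h^{-1}dh\cdot d\xi)=0\tag{3}$$
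for all compactly supported matrix functions $\xi\in H^1$. The dot contracts 1-forms. Equation (3) is conformally invariant, so it can be read on the cylinders. A bound on $h$ also bounds $h^{-1}$, because $\det h=1$.

For smooth $h$, equation (3) says that $h^{-1}dh$ is divergence-free on each triangle and balanced. We call $h$ *$\rho$-equivariant* if $h(\gamma x)=\rho(\gamma)h(x)\rho(\gamma)^*$.

**Lemma 2.** *Let $\Phi$ be a $\rho$-frame and write $\Phi^{-1}d\Phi=A+\psi$. The equivariant map $h=\Phi\Phi^*$ is harmonic if and only if $\psi$ is balanced and $d_A^*\psi=0$.*

*Proof.* We have $dh=2\Phi\psi\Phi^*$, so $(h^{-1}dh)^*=2\Phi\psi\Phi^{-1}$. This is balanced exactly when $\psi$ is. In Euclidean coordinates its divergence is
$$2\Phi\sum_i\big(\partial_i\psi_i+[A_i+\psi_i,\psi_i]\big)\Phi^{-1}=-2\Phi(d_A^*\psi)\Phi^{-1}.\qquad∎$$

**Lemma 3.** *Let $h,k$ be harmonic and put $s=h^{-1}k$. For every compactly supported Lipschitz function $\varphi$,*
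$$\int\varphi\,\big|h^{1/2}\,ds\,k^{-1/2}\big|^2=-\int d\varphi\cdot d\operatorname{tr}s .\tag{4}$$

*Proof.* Put $\eta=k^{-1}dk-h^{-1}dh$. From $ds=h^{-1}dk-h^{-1}dh\,s$ we get
$$\operatorname{tr}(\eta s)=d\operatorname{tr}s,\qquad \eta=k^{-1}(ds)^*h .$$
By (3) for $h$ and $k$, we have $\int\operatorname{tr}(\eta\cdot d(\varphi s))=0$. Expanding gives (4). ∎

## 3. Existence

**Proposition 4.** *Let $K$ be as in Lemma 1. For each $\rho\in K$ there is a $\rho$-equivariant harmonic map $h_\rho:\tilde X_*\to P$. On each triangle of $\tilde X$, these maps are bounded in $L^\infty\cap H^1$, uniformly in $\rho$.*

*Proof.* Consider the energy $\mathcal E(h)=\int_X|dh|_h^2$ of locally Lipschitz $\rho$-equivariant maps $h:\tilde X\to P$. The maps $\Phi_\rho\Phi_\rho^*$ show that its infimum is less than a constant $\Lambda$ independent of $\rho\in K$.

*Step 1: truncation.* Suppose $\mathcal E(h)\le\Lambda$. By Fubini and Cauchy–Schwarz, there is $t\in(0,1/3)$ such that the images of all the circles $S_v=\{t\}\times L_v$ have length at most $b$, where $b$ depends only on $\Lambda$ and $X$. The links are connected, so these images also have diameter at most $b$.

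The open balls $B_v$ bounded by the $S_v$ cover $\tilde X$. Their common radius lies between $1/\sqrt3$ and $\sqrt3/2$. Hence $S_v$ meets $S_w$ when $v$ and $w$ are adjacent, and $\bar B_v$ misses $S_w$ when they are distinct and not adjacent.

Choose points $o_v\in h(S_v)$ equivariantly. Let $\pi_v$ be the projection of $P$ onto the closed ball of radius $2b$ about $o_v$. With $S=\bigcup_wS_w$, the preceding remarks give
$$\operatorname{dist}(o_v,o_w)\le2b\ \text{ for adjacent }v,w,\qquad \pi_v\circ h=h\ \text{ on }S\cap\bar B_v.\tag{5}$$

Order the vertices of $X$. For $x\in\tilde X$, let $v(x)$ be the vertex with $x\in B_{v(x)}$ whose image in $X$ comes first. Define the equivariant map
$$h'(x)=\pi_{v(x)}(h(x)).$$
The choice $v(x)$ is locally constant off $S$, and (5) shows that $h'$ is continuous across $S$. So $h'$ is locally Lipschitz, and $\mathcal E(h')\le\mathcal E(h)$ by (A).

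*Step 2: the truncated maps are uniformly bounded on compact sets.* By (5), it suffices to bound $o=o_v$ for one fixed vertex $v$. By (5) and (A),
$$\rho(\gamma)\,o\,\rho(\gamma)^*=o_{\gamma v}\le C\,o$$
for all $\gamma$ in a finite generating set, with $C$ independent of $h$ and $\rho$.

Suppose $\operatorname{tr}o\to\infty$ along a sequence of such maps and representations. Along a subsequence, the representations converge to some $\rho\in K$, and $o/\operatorname{tr}o$ converges to a matrix $Q\ge0$ with trace 1 and determinant 0. In the limit, $\rho(\gamma)Q\rho(\gamma)^*\le CQ$. So the image of $Q$ is a nonzero proper invariant subspace, contradicting irreducibility.

*Step 3: the limit.* Fix $\rho$ and take a minimizing sequence $h_j$ of truncated maps. It is bounded in $L^\infty\cap H^1$ on each triangle, with bounds independent of $\rho$. A subsequence converges almost everywhere, and weakly in $H^1$ on each triangle, to an equivariant map $h$ with the same bounds. In particular, $h_j^{-1}dh_j\rightharpoonup h^{-1}dh$ in $L^2$ on each triangle.

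Let $\xi$ be traceless, Lipschitz and compactly supported in one $Z_v$. Put $g=e^{\varepsilon\xi}$. Replace $h_j$ by $g^*h_jg$ on $Z_v$, and equivariantly on the translates of $Z_v$, which are disjoint. The new energy density is
$$|dh_j+\beta^*h_j+h_j\beta|^2_{h_j},\qquad \beta=dg\,g^{-1}=\varepsilon\,d\xi+O(\varepsilon^2).$$
So the energy changes by
$$4\varepsilon\operatorname{Re}\int\operatorname{tr}(h_j^{-1}dh_j\cdot d\xi)+O(\varepsilon^2),$$
with an error uniform in $j$. The limit of this change as $j\to\infty$ cannot be negative along any subsequence. Letting $\varepsilon\to0^\pm$, and then replacing $\xi$ by $i\xi$, gives (3) for this $\xi$.

For scalar $\xi$, equation (3) holds because $\operatorname{tr}(h^{-1}dh)=0$. A partition of unity and density give (3) in general. ∎

## 4. Regularity and decay

**Proposition 5.** *Let $h$ be harmonic on $Z_v$, with $|h|\le M$ and $\int|dh|^2\le M$. Then $h$ is smooth. For every $0<\nu<\mu$ and $m\ge1$,*
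$$|\partial^mh|\le Ce^{-\nu t}\quad\text{on }Z'_v,$$
*where $C$ depends only on $M,m,\nu,r$ and $L=L_v$.*

*Proof.* Write $h^{-1}dh=\theta_t\,dt+\theta_y\,dy$. In Steps 1 and 2 we work on slabs $[T,T+1]\times L$ with $T>0$. The constants are uniform for $T\ge1/3$, by translation invariance.

*Step 1: $dh\in L^8$.* The translate $k(t,y)=h(t+\varepsilon,y)$ is harmonic. The eigenvalues $\lambda_i$ of $s=h^{-1}k$ are those of $h^{-1/2}kh^{-1/2}$. They lie in a fixed compact subset of $(0,\infty)$ and have product 1. Therefore
$$0\le\operatorname{tr}s-r=\sum_i(\lambda_i-1-\log\lambda_i)\le C\sum_i(\lambda_i-1)^2\le C|k-h|^2 .$$
Apply (4) with a smooth cutoff $\varphi(t)\ge0$ that equals 1 on the slab:
$$\int\varphi\,|ds|^2\le C\int\varphi''\,(\operatorname{tr}s-r)\le C\int|k-h|^2\le C\varepsilon^2 .$$
Since $(s-I)/\varepsilon\to\theta_t$ in $L^2$, we get a bound for $\theta_t$ in $H^1$, and hence in $L^8$.

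On each rectangle of the slab we have, in the sense of distributions,
$$\partial_y\theta_y=-\partial_t\theta_t,\qquad \partial_t\theta_y=\partial_y\theta_t-[\theta_t,\theta_y].$$
The first equation is (3), and the second holds for any form $h^{-1}dh$. Since $\theta_t\in H^1\cap L^8$ and $\theta_y\in L^2$, both right sides are bounded in $L^{8/5}$. Thus $\theta_y$ is bounded in $W^{1,8/5}\subset L^8$ on each rectangle.

*Step 2: smoothness.* Using $\xi h$ as a test function in (3) gives
$$\Delta h=dh\cdot h^{-1}dh$$
weakly, against all compactly supported Lipschitz test functions on $Z_v$. Near an edge, split $h$ as in (2). Testing with the same function on every half-disc shows that the mean $\bar h$ solves a Poisson equation with zero Neumann condition. Each difference from the mean solves one with zero Dirichlet condition. So (B) applies to $h$ up to the edges.

The right side is bounded in $L^4$, so $h$ is bounded in $W^{2,4}$. For $m\ge1$ the space $W^{m,4}$ is an algebra. Hence a bound on $h$ in $W^{m+1,4}$ bounds the right side in $W^{m,4}$, and then bounds $h$ in $W^{m+2,4}$. Thus $h$ is smooth, and each of its derivatives is bounded on $Z_v'$.

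*Step 3: decay.* Let $\|\cdot\|$ be the $L^2$ norm on $\{t\}\times L$, and put
$$W(t)=\int_{(t,\infty)\times L}|h^{-1/2}dh|^2,\qquad \ell(t)=\int_{\{t\}\times L}|\partial_yh|_h .$$
Fix $t$, and let the constant matrix $c$ be the mean of $h$ on $\{t\}\times L$. The form $\operatorname{tr}((h-c)h^{-1}dh)$ is balanced, and its divergence is $|h^{-1/2}dh|^2$. Integrate over $[t,T]\times L$, and let $T\to\infty$ along a sequence for which $\int_{\{T\}\times L}|dh|^2\to0$. This gives
$$W(t)\le\|h^{-1/2}(h-c)\|\,\|h^{-1/2}\partial_th\| .$$

Let $p$ be any value of $h$ on $\{t\}\times L$. By (A), $e^{-\ell}p^{-1}\le h^{-1}\le e^{\ell}p^{-1}$ there. So (1), applied to $p^{-1/2}h$, gives
$$\|h^{-1/2}(h-c)\|\le \frac{e^{\ell}}{\mu}\,\|h^{-1/2}\partial_yh\| .$$
Since $-W'=\|h^{-1/2}\partial_th\|^2+\|h^{-1/2}\partial_yh\|^2$, the last two inequalities yield
$$W'\le-2\mu e^{-\ell}\,W\le-2\mu(1-\ell)\,W .$$
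The energy bound gives $\int_0^\infty\ell^2\le C$, so $\int_0^t\ell\le C\sqrt t$. Therefore
$$W(t)\le C\exp\big(-2\mu t+C\sqrt t\,\big).$$

Finally, on each rectangle of a slab we use the interpolation inequality
$$\|dh\|_{C^{m-1}}\le C\,\|dh\|_{L^2}^{1-\kappa}\,\|dh\|_{C^{N}}^{\kappa},$$
which holds for any $\kappa\in(0,1)$ once $N$ is large enough. Step 2 bounds the last factor. Choosing $\kappa$ with $(1-\kappa)\mu>\nu$ finishes the proof. ∎

## 5. Proof of the theorem

### The holonomy map is well defined and continuous

Let $a$ be a Higgs pair. Since $\delta>0$, Cauchy–Schwarz gives $a\in L^1(Z_v')$. So $\int_1^\infty|a(t,y_0)|\,dt<\infty$ for some $y_0\in L_v$. Hence the parallel transport $U_t$ along the ray from $(1,y_0)$ to $(t,y_0)$ is bounded, and so is its inverse. The trace theorem on slabs also gives
$$\int_{\{t\}\times L_v}|a|\longrightarrow0\qquad(t\to\infty).\tag{6}$$

Fix a loop in $L_v$ based at $y_0$, and let $H_t$ be the holonomy of its copy at height $t$. By (6), $H_t\to I$. By flatness, $H_1-I=U_t^{-1}(H_t-I)U_t$, so $H_1=I$. By van Kampen's theorem, the holonomy factors through $\Gamma$.

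Thus $a=\Phi^{-1}d\Phi$ for a frame $\Phi$. The bound on $U_t$ and (6) show that $\Phi$ is bounded on each cylinder. By Lemma 2 and the formula $dh=2\Phi\psi\Phi^*$,
$$h=\Phi\Phi^*\text{ is harmonic, with }h\in L^\infty(Z_v)\text{ and }dh\in L^2(Z_v)\text{ for every }v.\tag{7}$$

Equivalent pairs have conjugate holonomies. If $a_n\to a$ in $\|\cdot\|_{1,\delta}$, the trace theorem gives $L^2$ convergence along fixed piecewise linear loops in $X_*$ that generate $\Gamma$. So the holonomies converge, and the holonomy map is continuous.

### Injectivity

Let $a,a'$ be irreducible pairs with conjugate holonomies. Multiplying one frame on the left by a constant, we obtain frames $\Phi,\Phi'$ for the same $\rho$. Put
$$h=\Phi\Phi^*,\qquad k=\Phi'\Phi'^*,\qquad s=h^{-1}k .$$
Then $s(\gamma x)=(\rho(\gamma)^*)^{-1}s(x)\rho(\gamma)^*$. The functions $\operatorname{tr}s$ and $|h^{1/2}ds\,k^{-1/2}|$ are $\Gamma$-invariant, so (4) descends to $X_*$.

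In (4), take $\varphi=1$ outside the ends $\{t\ge T\}$, decreasing linearly to $0$ at $t=T+1$. By (7), $d\operatorname{tr}s\in L^2$, so the right side tends to $0$ as $T\to\infty$. Hence $s$ is constant on the connected space $\tilde X_*$. By Schur's lemma it is scalar. It has positive eigenvalues and determinant 1, so $s=I$.

Therefore $g=\Phi^{-1}\Phi'$ is a smooth map $X_*\to\mathrm{SU}(r)$ with $dg=ga'-ag$. It remains to check that $g$ lies in the gauge group. The form
$$dg+[A_0,g]=g(a'-A_0)-(a-A_0)g$$
is balanced. Moreover,
$$|dg|\le|a|+|a'|,\qquad|\partial\,dg|\le C\big(|\partial a|+|\partial a'|+|a|^2+|a'|^2\big).$$
Summing the embedding $H^1\subset L^4$ over unit slabs gives $\int e^{\delta t}|a|^4\le C\|a\|_{1,\delta}^4$, and likewise for $a'$. So $\|dg\|_{1,\delta}<\infty$, and the pairs are equivalent.

### Surjectivity

Fix $\rho_0\in\mathcal R$, take $K$ and $\Phi_\rho$ from Lemma 1, and fix $\nu$ with $\delta/2<\nu<\mu$. Call a family of smooth maps indexed by $\rho\in K$ *controlled* if, on each $Z'_v$, the maps are bounded and their derivatives of each positive order are $O(e^{-\nu t})$, uniformly in $\rho$.

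The family $\Phi_\rho$ is controlled, and so is $h_\rho$, by Propositions 4 and 5. The map $\Phi_\rho^{-1}h_\rho(\Phi_\rho^*)^{-1}$ is $\Gamma$-invariant and takes values in a fixed compact subset of $P$. Hence
$$\Theta_\rho=\Phi_\rho\,\big(\Phi_\rho^{-1}h_\rho(\Phi_\rho^*)^{-1}\big)^{1/2}$$
is a controlled family of $\rho$-frames with $\Theta_\rho\Theta_\rho^*=h_\rho$. Let $A_\rho$ be the skew-Hermitian part of $\Theta_\rho^{-1}d\Theta_\rho$. The form $A_\rho-A_0$ need not be balanced, so we make one explicit change of gauge.

Take a smooth partition of unity $\chi_v$ on $X$ subordinate to the balls $Z_v\cup\{v\}$. Define a vector field on the triangles of $X_*$ by
$$V=\sum_v\chi_v\,\tfrac16\sin(6y)\,\partial_y ,$$
where, in the $v$-th term, $y\in[0,\pi/3]$ is the angle at $v$. For any smooth 1-form $\omega$, the function $\omega(V)$ vanishes on the edges, and its derivative along $n_\sigma$ is $\omega(n_\sigma)$. The coefficients of $V$ and all their derivatives are bounded on each $Z_v'$. Therefore
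$$g_\rho=\exp\big((A_0-A_\rho)(V)\big):X_*\to\mathrm{SU}(r)$$
is controlled and equals $I$ on the edges, and
$$\big(g_\rho^{-1}A_\rho g_\rho+g_\rho^{-1}dg_\rho-A_0\big)(n_\sigma)=0 .\tag{8}$$

Put $\Psi_\rho=\Theta_\rho g_\rho$ and $a_\rho=\Psi_\rho^{-1}d\Psi_\rho$. The $\rho$-frames $\Psi_\rho$ are controlled, so
$$|a_\rho|+|\partial a_\rho|\le Ce^{-\nu t}\qquad(\rho\in K).\tag{9}$$
Since $2\nu>\delta$, this gives $\|a_\rho\|_{1,\delta}<\infty$. Since $\Psi_\rho\Psi_\rho^*=h_\rho$, Lemma 2 and (8) show that $a_\rho$ is a Higgs pair with holonomy $\rho$.

### Continuity of the inverse

Let $\rho_n\to\rho_0$, with $\rho_n\in K$. By Arzelà–Ascoli, a subsequence of $\Psi_{\rho_n}$ converges, with all derivatives on compact subsets of $\tilde X_*$, to a $\rho_0$-frame $\Psi$. The equations, the balancing conditions and (9) pass to the limit. So $a=\Psi^{-1}d\Psi$ is a Higgs pair with holonomy $\rho_0$. By (9) and dominated convergence, $\|a_{\rho_n}-a\|_{1,\delta}\to0$ along the subsequence.

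By injectivity, $[a]=[a_{\rho_0}]$. The argument applies to every subsequence of $(\rho_n)$, so $[a_{\rho_n}]\to[a_{\rho_0}]$. Thus the inverse of the holonomy map is continuous as a map on $\mathcal R$, and hence on the quotient $\mathcal M_{\rm char}$. This proves the theorem. ∎

## 6. Comparison with the conventions of [DMW]

This section is not used in the proof. Statements and numbering refer to the arXiv version of [DMW].

**The bundle.** In [DMW] one fixes a flat bundle $E=E_{\rho_0}$ with a Hermitian metric. Its flat trivialization over $\tilde X$ defines the balanced and weighted classes. Lemma 1 gives a global frame of $E$ that is parallel near the vertices. Multiply this frame by $H^{-1/2}$, where $H$ is its Gram matrix, to make it unitary. The flat connection becomes $d+a_0$, and the conditions of [DMW] are imposed on $a-a_0$.

For any unitary connection to satisfy them, the Hermitian part of $a_0$ must be balanced and of finite weighted norm. This compatibility of the metric is implicit in [DMW]. Near a vertex, $a_0=H^{1/2}d(H^{-1/2})$, with Hermitian part $-\frac12H^{-1/2}dH\,H^{-1/2}$. So $dH$, and with it $a_0$, is balanced and of finite weighted norm there. Taking $A_0$ to be the skew-Hermitian part of $a_0$, cut off near the vertices, gives exactly the spaces of Section 1.

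**Components.** Theorem 4.3 of [DMW] is stated for one connected component $\mathcal M^c_{\rm char}$ at a time, and components are labelled there by isomorphism classes of bundles. By Lemma 1, however, every $E_\rho$ is trivial, while $\mathcal M_{\rm char}$ can be disconnected. For example, it has two points when $\Gamma$ is the alternating group on five letters and $r=3$. So one should either take all of $\mathcal M_{\rm char}$ as the target, or restrict to pairs with holonomy in $\mathcal M^c_{\rm char}$. Our theorem is the first statement, and it gives the second by restriction.

**The weight.** In [DMW, Theorem 3.2 and Proposition 4.5] the positive weight satisfies $\delta<\alpha$. The uniform choice made there is $\alpha=2\min_v\lambda_v$, where $\lambda_v\le2$ is the first positive eigenvalue of the normalized graph Laplacian of $L_v$.

Let $\mu_v$ be the best constant in (1) for $L_v$. If $\mu_v\ge2$, then $\lambda_v\le\mu_v$. If $\mu_v<2$, the vertex values of an extremal function for (1) form an eigenvector of the normalized graph Laplacian, with eigenvalue $1-\cos(\pi\mu_v/3)\in(0,\mu_v]$. So again $\lambda_v\le\mu_v$. Hence $\alpha\le2\mu$, and our range of weights contains theirs.

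**Boundary.** The assumption in [DMW] that $X$ has no boundary was not needed.
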